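# Exact localization and pairing of fermionic mobile impurities in an interacting spin-imbalanced Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fermionic mobile impurities in an attractive, spin-imbalanced Fermi gas on a square lattice, with no mean-field approximation. For weak attraction in the gas and strong impurity-gas repulsion, we prove that heavy impurities localize in close-packed droplets, whatever the pairing order of the gas. In a dilute gas the transition occurs exactly when the impurity hopping equals one quarter of the pressure of the interacting gas. We also prove that two heavy impurities form an exponentially bound pair. The proofs rest on a bound for the surface energy of an interacting, possibly gapless, Fermi gas in an arbitrary domain.

*Introduction*—An impurity atom in an ultracold gas can move, so it deforms its host and may be trapped by that deformation. Mean-field theories predict such self-localization in Bose condensates and Fermi superfluids [1,2]. Li, An and Ting [3] studied fermionic impurities in a Larkin-Ovchinnikov (LO) superfluid by self-consistent calculations on a $32\times32$ lattice. They found localization and pairing at strong repulsion, and left complete phase separation as an open possibility. A later effective theory predicted impurity molecules and lattices [4].

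These calculations neglect quantum correlations between the impurities and the host. Such correlations matter: Monte Carlo simulations of one impurity in a lattice Bose gas find a crossover rather than a transition [5]. The closest rigorous results concern an ideal Fermi gas. Freericks, Lieb and Ueltschi proved that static impurities segregate from it [6], and Goldbaum improved their bound [7]. Ueltschi extended segregation to sufficiently small impurity hopping, and found variationally that close packing must fail above one quarter of the pressure [8]. These proofs estimate sums of one-particle eigenvalues, so they do not apply when the host atoms interact. Treating the attraction as a small perturbation does not help directly. Its energy is proportional to the volume, whereas segregation is decided by the perimeter.

Here we prove localization, phase separation and pairing in the exact ground state of the model of Ref. [3], on arbitrarily large lattices. For a dilute host we also locate the transition exactly. We require a weak attraction, but we neither assume nor prove any particular order of the host. The results are uniform in the two chemical potentials. They therefore include the window near the Pauli limit where weak-coupling theory places the LO state [9].

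*Model Hamiltonian*—On an $L\times L$ periodic lattice, let $H=H_c+H_d+H_{cd}$ with

$$
\begin{aligned}
H_c&=-\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})-\sum_{i\sigma}\mu_\sigma n^c_{i\sigma}-U_c\sum_i n^c_{i\uparrow}n^c_{i\downarrow},\\
H_d&=-t_d\sum_{\langle ij\rangle}(d^\dagger_id_j+{\rm h.c.}),\qquad H_{cd}=U_{cd}\sum_i n^c_in^d_i .
\end{aligned}\tag{1}
$$

The hopping of the $c$-atoms, which form the bath, is the energy unit. We take $U_c,U_{cd}\ge0$ and $t_d>0$. The number $N$ of impurities and the chemical potentials $\mu_\sigma$ are fixed.

For a set $X$ of sites, let $\Lambda$ be its complement and $|\partial X|$ the number of bonds joining $X$ to $\Lambda$. For $j\in\Lambda$, let $b_j$ be the number of neighbors of $j$ in $X$. We use two energies:

- $E(X)$ is the lowest eigenvalue of $H_c+U_{cd}\sum_{i\in X}n_i^c$.
- $E^\infty(X)$ is the lowest energy of $H_c$ among states with no $c$-atom on $X$.

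The pressure of the clean interacting bath is $P_L=-E(\emptyset)/L^2$, with limit $P$ as $L\to\infty$. A subscript $0$ on an energy or pressure means $U_c=0$. Clearly $P_{0,L}\le P_L\le P_{0,L}+U_c$.

An exact ground state can be chosen with uniform density, so the participation ratio of Ref. [3] cannot detect localization. We use instead the perimeter and the kinetic energy per impurity,

$$S=\sum_{\langle ij\rangle}(n_i^d-n_j^d)^2,\qquad \kappa=-\frac{\langle H_d\rangle}{t_dN}.$$

Dilute free atoms have $\kappa\simeq4$, and atoms fixed on sites have $\kappa=0$. For $i\ne j$ and any phase $\phi$,

$$e^{i\phi}d_i^\dagger d_j+{\rm h.c.}\le(n_i^d-n_j^d)^2. \tag{2}$$

Hence $\pm H_d\le t_dS$ and $|\kappa|\le\langle S\rangle/N$.

*Interaction-induced localization*—Our main result is the following.

**Theorem 1.** Fix a compact interval $J\subset(-4,4)$. There are $\tau,u_0,V_0,L_0>0$ such that the following hold in every ground state of $H$, for $\mu_\uparrow,\mu_\downarrow\in J$, $U_c\le u_0$, $U_{cd}\ge V_0$ and $L\ge L_0$.

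(a) If $t_d<\tau$, then for every $N$,

$$\langle S\rangle\le\frac{4\lceil\sqrt N\,\rceil}{\tau-t_d}. \tag{3}$$

(b) If $t_d>P/4$ and $\nu<1$, there is $\kappa_0>0$ such that $\kappa\ge\kappa_0$ for all sufficiently large $N\le\nu L^2$.

(c) If $J\subset(-4,-4+\frac1{200}]$, then (a) holds with $\tau=P_L/4$.

In a dilute bath, therefore, $\kappa$ vanishes as $N\to\infty$ below the threshold

$$t_d^{\,*}=P/4 \tag{4}$$

and stays positive above it. The threshold does not depend on $U_{cd}\ge V_0$, and $U_c$ enters only through the exact pressure.

The bound (3) implies localization in three senses.

First, the impurities form large droplets. A connected cluster of $m<L$ sites has perimeter at least $4\sqrt m$. The mean fraction of atoms in clusters of at most $m$ sites is thus $O(\sqrt{m/N})$.

Second, the impurities lose coherence even between neighboring sites. Equation (2) and the triangle inequality along a lattice path give, for $r\neq0$,

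$$\frac1N\sum_i|\langle d_i^\dagger d_{i+r}\rangle|\le\frac{|r|_1\langle S\rangle}{2N}=O\!\left(\frac{|r|_1}{\sqrt N}\right).$$

Third, the impurities are insulating in Kohn's sense [10]. Give their hopping along one axis a phase $\phi$, and use the unperturbed ground state as a trial state. The ground-state energy then obeys $\mathcal E(\phi)+\mathcal E(-\phi)-2\mathcal E(0)\le t_d\phi^2\langle S\rangle$. The Drude weight per atom is at most $O(N^{-1/2})$.

The localization is caused by $U_{cd}$. Take the product of the clean bath ground state and the free impurity ground state as a trial state. Since $H_c+H_{cd}\ge E(\emptyset)$, this gives $\kappa\ge\kappa_{\rm free}-2U_{cd}/t_d$. At fixed $t_d<\tau$ and concentration below one, raising $U_{cd}$ thus takes the system from $\kappa>0$ to $\kappa=0$.

*Origin of the localization*—The bath exerts a pressure and a surface tension on the impurities. We will show that, under the assumptions of Theorem 1, every $X$ satisfies

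$$\tau|\partial X|\ \le\ E(X)-E(\emptyset)-P_L|X|\ \le\ |\partial X|, \tag{5}$$

with $\tau=P_L/4$ in case (c).

Theorem 1 follows from this by the variational strategy of Ref. [8]. The lower bound and Eq. (2) give

$$H\ge E(\emptyset)+P_LN+(\tau-t_d)S. \tag{6}$$

Now fix the impurities on a square of side $\lceil\sqrt N\rceil$, filled row by row. By the upper bound, this state has energy at most $E(\emptyset)+P_LN+4\lceil\sqrt N\rceil$. This proves (a) and (c).

For (b), exclude the bath from a square of side $\ell=\lceil\sqrt{(1+\alpha)N}\,\rceil$, with $\alpha>0$ small. The upper bound in (5) also holds for $E^\infty$, so the bath energy is at most $E(\emptyset)+P_L\ell^2+4\ell$. Put the impurities in the lowest $N$ levels of the square. The levels sum to zero, so the impurity energy is minus the sum of the highest $M=\ell^2-N$ levels. Each of these is at least $t_d(4-2\pi^2\lceil\sqrt M\rceil^2/\ell^2)$. Hence the ground-state energy satisfies

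$$\mathcal E\le E(\emptyset)+P_LN-\alpha N\,(4t_d-P-2\pi^2\alpha t_d)+o(N). \tag{7}$$

The bracket is positive for small $\alpha$. Since $H_c+H_{cd}\ge E(\emptyset)+P_LN$ by (5), part (b) follows.

It remains to prove (5). Let $e_i(\omega)$ be the energy of site $i$ in a bath state $\omega$, meaning its on-site terms plus half of its four bond terms. Each bond term has norm at most 2. Let $\omega_U$ be a clean ground state averaged over translations, so that $e_i(\omega_U)=-P_L$. Restricting $\omega_U$ to $\Lambda$ gives

$$E(X)\le E^\infty(X)\le-P_L|\Lambda|+|\partial X|,$$

which is the upper bound. The lower bound takes four steps.

**Step 1: gluing two many-body states.** We combine localization in Fock space [11] with a logarithmic cutoff familiar from Mermin-Wagner arguments [12].

Let $\omega_1,\omega_2$ be bath states that commute with the particle number. Place them on two anticommuting copies $c^{(1)},c^{(2)}$ of the bath. Choose angles $\theta_i\in[0,\pi/2]$, and set $\eta_i=\cos\theta_i$ and $\chi_i=\sin\theta_i$. The operators

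$$c_{i\sigma}=\eta_ic^{(1)}_{i\sigma}+\chi_ic^{(2)}_{i\sigma}$$

obey the canonical anticommutation relations. The product state therefore defines a bath state $\omega$, with

$$\langle c_{i\sigma}^\dagger c_{j\sigma}\rangle_\omega=\eta_i\eta_j\langle c_{i\sigma}^\dagger c_{j\sigma}\rangle_{\omega_1}+\chi_i\chi_j\langle c_{i\sigma}^\dagger c_{j\sigma}\rangle_{\omega_2}.$$

This state agrees with $\omega_1$ where $\theta_i=0$, and with $\omega_2$ where $\theta_i=\pi/2$.

Let $Z$ be the set of remaining sites, and put $\mathcal D=\sum_{\langle ij\rangle}(\theta_i-\theta_j)^2$. For $H_c$ plus any on-site potential,

$$\sum_ie_i(\omega)\le\sum_i\big[\eta_i^2e_i(\omega_1)+\chi_i^2e_i(\omega_2)\big]+\mathcal D+U_c|Z|. \tag{8}$$

Indeed, the one-body on-site terms agree exactly. The interaction terms differ only on $Z$, by at most $U_c$ per site. On a bond, $\eta_i\eta_j=\frac12(\eta_i^2+\eta_j^2)-\frac12(\eta_i-\eta_j)^2$, and similarly for $\chi$. The error on that bond is thus at most $(\eta_i-\eta_j)^2+(\chi_i-\chi_j)^2\le(\theta_i-\theta_j)^2$.

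For an integer $R\ge1$ and $L\ge2R+2$, define the profile

$$\varphi(r)=\frac\pi2\left[1-\frac{\ln(1+|r|_\infty)}{\ln(1+R)}\right]_+ .$$

It is nonzero on at most $4R^2$ sites. There are $4(2n+1)$ bonds between the shells $|r|_\infty=n$ and $n+1$, and $(2n+1)\ln\frac{n+2}{n+1}\le2$. Summing over $n$ gives $\mathcal D\le2\pi^2/\ln(1+R)$ for $\theta=\varphi$. Set

$$\delta=\frac{2\pi^2}{\ln(1+R)}+4U_cR^2. \tag{9}$$

We can make $\delta$ arbitrarily small by choosing first $R$ large and then $U_c$ small.

**Step 2: the attraction changes only the surface term.** Define

$$D(X)=E^\infty(X)-E(\emptyset)-P_L|X|,$$

and let $D_0(X)$ be the same quantity at $U_c=0$. We claim that

$$D(X)\ge D_0(X)-2\delta|\partial X|. \tag{10}$$

Take $\theta=\pi/2$ on $X$. On $\Lambda$, let $\theta_i$ be the maximum of $\varphi(i-j)$ over the sites $j\in X$ adjacent to $\Lambda$. There are at most $|\partial X|$ such sites. On each bond, the squared increment of a maximum is at most the sum of the squared increments. The collar $Y=\{i\in\Lambda:\theta_i>0\}$ contains $Z$ and therefore satisfies

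$$\mathcal D+U_c|Y|\le\delta|\partial X|.$$

Let $\omega_X$ be a minimizer for $E^\infty(X)$ with definite particle number. Gluing $(\omega_1,\omega_2)=(\omega_X,\omega_U)$ gives a trial state for the clean interacting bath:

$$E(\emptyset)\le\sum_i\eta_i^2e_i(\omega_X)-P_L\sum_i\chi_i^2+\delta|\partial X|.$$

Next let $\omega_0$ be the translation-averaged free ground state, and glue $(\omega_1,\omega_2)=(\omega_0,\omega_X)$. The result is empty on $X$, so it is a trial state for $E_0^\infty(X)$. The free and interacting site energies of $\omega_X$ coincide on $X$ and differ by at most $U_c$ on $Y$. Applying (8) to the free Hamiltonian gives

$$E_0^\infty(X)\le-P_{0,L}\sum_i\eta_i^2+\sum_i\chi_i^2e_i(\omega_X)+\delta|\partial X|.$$

Add the two inequalities. Using $\eta_i^2+\chi_i^2=1$, $P_L\ge P_{0,L}$ and $\sum_i\chi_i^2\ge|X|$, we obtain

$$E(\emptyset)+E_0^\infty(X)\le E^\infty(X)-P_{0,L}L^2-(P_L-P_{0,L})|X|+2\delta|\partial X|.$$

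This is (10). The bulk energy of the interacting bath, including any condensation energy, has cancelled without being calculated.

**Step 3: the free surface energy.** Positivity of this energy is due to Refs. [6,7]. We give a short proof in the ensemble needed here, together with the quantitative bound required for (c).

Consider one spin component, with dispersion

$$K(k)=-2\cos k_x-2\cos k_y-\mu=K_+(k)-K_-(k),$$

where $K_\pm$ are the positive and negative parts. Its pressure is $p=L^{-2}\sum_kK_-(k)$.

Let $\Pi$ project onto $\Lambda$, and put $A_\pm=\Pi K_\pm\Pi$. Let $\gamma$ project onto the negative levels of $\Pi K\Pi$. Since ${\rm Tr}A_-=p|\Lambda|$, this component contributes to $D_0$ the amount

$$\Delta={\rm Tr}\,A_+\gamma+{\rm Tr}\,A_-(\Pi-\gamma).$$

For real $\beta$, expand the sum of squared Hilbert-Schmidt norms

$$\|A_+^{1/2}(\gamma-\beta A_-)\|^2+\|A_-^{1/2}(\Pi-\gamma-\beta A_+)\|^2\ge0.$$

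The cross terms containing $\gamma$ cancel, leaving

$$\Delta\ge2\beta\,{\rm Tr}A_+A_--\beta^2\,{\rm Tr}(A_+^2A_-+A_+A_-^2). \tag{11}$$

Since $\|K_+\|_{\rm op}+\|K_-\|_{\rm op}\le8$, the choice $\beta=1/8$ gives $\Delta\ge\frac18{\rm Tr}A_+A_-$.

In momentum space, ${\rm Tr}A_+A_-=\sum_q\Phi_L(q)f(q)$, where

$$\Phi_L(q)=\frac1{L^2}\sum_kK_-(k)K_+(k+q),\qquad f(q)=\frac1{L^2}\Big|\sum_{j\in\Lambda}e^{iq\cdot j}\Big|^2 .$$

The functions $\Phi_L\ge0$ converge, uniformly in $q$ and $\mu\in J$, to a continuous function $\Phi$. If $\Phi(q)=0$, the Fermi sea $F$ is invariant under translation by $q$, up to a null set. But $\int_Fe^{ik_x}=\int_Fe^{ik_y}>0$, so this forces $q=0$.

Put $w(q)=4-2\cos q_x-2\cos q_y\in[0,8]$. By compactness, $\Phi_L\ge\Phi_*>0$ on $\{w\ge1\}$ for large $L$. Hence $\Phi_L\ge\Phi_*w(w-1)/56$ for all $q$.

The lattice Laplacian of the indicator $1_\Lambda$ is integer valued. Therefore

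$$\sum_qwf=|\partial X|,\qquad \sum_qw^2f=\sum_i(\nabla^21_\Lambda)_i^2\ge\sum_i|(\nabla^21_\Lambda)_i|=2|\partial X|.$$

Adding the two spin components, we find

$$D_0(X)\ge2\tau|\partial X|,\qquad\tau=\Phi_*/448. \tag{12}$$

Now suppose that $\lambda=\mu+4\le1/200$ and that $b_j\le3$ for every $j\in\Lambda$. Let $K_-(r)$ denote the real-space kernel, and let $T$ be its nearest-neighbor value. Since $0\le K_-\le\lambda$ and $K_-$ is supported on the Fermi sea,

$$|K_-(r)|\le p,\qquad(1-\lambda/4)p\le T\le p,\qquad\sum_rK_-(r)^2\le\lambda p.$$

The identities $K_+K_-=0$ and $K_+=K+K_-$ give

$${\rm Tr}A_+A_-=T|\partial X|-G,\qquad G=\sum_{i\in\Lambda,\,j\in X}K_-(i-j)^2,$$

$$0\le\Phi_L(q)=Tw(q)-\sum_rK_-(r)^2(1-\cos q\cdot r).$$

At $q=(2\pi/L,0)$, the last inequality implies $\sum_rr_x^2K_-(r)^2\le\pi^2T/2$, with $|r_x|\le L/2$.

Let $|\partial_xX|$ and $|\partial_yX|$ count the boundary bonds along the two axes. The number of sites $i\in\Lambda$ with $i+r\in X$ is at most $\frac12(|r_x||\partial_xX|+|r_y||\partial_yX|)$. By symmetry and the Cauchy-Schwarz inequality,

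$$G\le\frac{|\partial X|}2\sum_r|r_x|K_-(r)^2\le\pi\sqrt{\lambda/8}\;p|\partial X|\le0.08\,p|\partial X|.$$

It follows that ${\rm Tr}A_+A_-\ge0.91\,p|\partial X|$, and that ${\rm Tr}A_+A_-^2\le\lambda\,{\rm Tr}A_+A_-\le0.005\,p|\partial X|$.

For the remaining trace, use $K_+K_-^{1/2}=0$ and $\sum_jb_j^2\le3|\partial X|$:

$$
\begin{aligned}
{\rm Tr}A_+^2A_-&=\|\Pi(K+K_-)(1-\Pi)K_-^{1/2}\|^2\\
&\le\Big[\big(p\textstyle\sum_jb_j^2\big)^{1/2}+(\lambda G)^{1/2}\Big]^2\le3.07\,p|\partial X|.
\end{aligned}
$$

Equation (11) with $\beta=0.3$ now gives $\Delta\ge0.26\,p|\partial X|$. Summing over spin,

$$D_0(X)\ge0.26\,P_{0,L}|\partial X|. \tag{13}$$

**Step 4: finite repulsion.** Let $s=(U_{cd}-4-U_c/2)/4$, and assume $s\ge1$. On each bond with $i\in X$ and $j\in\Lambda$, use

$$c_{i\sigma}^\dagger c_{j\sigma}+{\rm h.c.}\le s\,n^c_{i\sigma}+n^c_{j\sigma}/s.$$

On bonds inside $X$, use the same inequality with $s$ replaced by 1. Also use $n^c_{i\uparrow}n^c_{i\downarrow}\le n_i^c/2$ on $X$. The resulting coefficient of each $n^c_{i\sigma}$ on $X$ is nonnegative. Writing $H_c^\Lambda$ for the terms of $H_c$ inside $\Lambda$, we have

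$$H_c+U_{cd}\sum_{i\in X}n_i^c\ \ge\ H_c^\Lambda-\frac1s\sum_{j\in\Lambda}b_jn_j^c. \tag{14}$$

Thus $E(X)\ge E^\infty(X)-2|\partial X|/s$. With (10) and (12), this proves (5) once $2\delta+2/s\le\tau$.

In case (c), let $X'$ be $X$ together with all sites that have $b_j=4$. These sites are decoupled on the right of (14). Their contribution is nonnegative when $s\ge2$ and $U_c\le2$, because $-\mu_\sigma>3$. Hence

$$E(X)\ge E^\infty(X')-2|\partial X'|/s.$$

Equation (13) applies to $X'$. Choose the constants so that $2\delta+2/s+U_c/4\le0.01P_{0,L}$, which is possible uniformly for $\mu_\sigma\in J$ and large $L$. Then (10) and (13) give

$$E(X)-E(\emptyset)\ge P_L\big(|X'|+\tfrac14|\partial X'|\big)=P_L\big(|X|+\tfrac14|\partial X|\big).$$

The equality holds because each added site removes exactly four boundary bonds. This completes the proof of (5) and of Theorem 1. ∎

One consequence holds at *every* $U_c$, provided $\mu_\sigma<4$ and $U_{cd}\ge8+U_c/2$. Glue $\omega_X$ to $\omega_U$ with $\theta=\frac\pi21_X$, so that $Z$ is empty. Equations (8) and (14) give

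$$E(X)\ge E(\emptyset)+P_L|X|-5|\partial X|.$$

Comparison with (7) shows that $\langle S\rangle$ is of order $N$ whenever $t_d>P/4$. Such impurities cannot form macroscopic close-packed droplets, however strong the repulsion.

*Paired state*—Binding already occurs for two impurities. Let $r_{12}$ be their distance on the periodic lattice, in the maximum norm.

**Theorem 2.** Fix a compact interval $J\subset(-4,-2)$ and a repulsion with $(U_{cd}-2)(|\mu|-2)>4$ for all $\mu\in J$. There are $\epsilon_b,R,u_0,L_0>0$ with the following property. For $\mu_\sigma\in J$, $U_c\le u_0$, $L\ge L_0$ and $t_d<\epsilon_b/8$, every ground state with $N=2$ satisfies

$${\rm Prob}(r_{12}\ge r)\le(8t_d/\epsilon_b)^{2(r-R+1)}\qquad\text{for all integers } r\ge R. \tag{15}$$

*Proof.* We first treat static impurities in a free bath by the phase-shift method, used for continuum gases in Ref. [13]. Put $W(X)=E(X)-E(\emptyset)$. Each spin component contributes $\int_{-\infty}^{\mu_\sigma}\xi_X(\epsilon)\,d\epsilon$ to $W_0(X)$. Here $\xi_X$ is the decrease, caused by the impurities, in the number of one-particle levels below $\epsilon$.

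The function $\xi_X$ is bounded by $|X|$, and each of its moments is independent of $L$ for large $L$. The integrals therefore converge, uniformly in $\mu_\sigma$, to their infinite-lattice values. On the infinite lattice, Krein's formula [14] states that

$$\pi\xi_X=\arg\det(1+U_{cd}\,g|_X),\qquad g=(h-\epsilon-i0)^{-1},$$

where $h$ is the hopping matrix and the argument is continued from zero below the band.

Let $g_0$ and $g_1$ be the on-site and nearest-neighbor elements of $g$. For one impurity the determinant is $a=1+U_{cd}g_0$. For two neighbors it is the product of the even and odd factors $a(1\pm z)$, where $z=U_{cd}g_1/a$. All three factors have arguments in $[0,\pi]$.

For $\epsilon<0$, the resolvent equation reads $4g_1=|\epsilon|g_0-1$. Hence

$$4z=|\epsilon|-(|\epsilon|+U_{cd})/a.$$

The square-lattice density of states is at least $1/4\pi$ throughout the band. Thus ${\rm Im}\,a\ge U_{cd}/4$, which gives ${\rm Im}\,z>0$ and ${\rm Re}(1/a)\le2/U_{cd}$. The hypothesis on $U_{cd}$ then gives ${\rm Re}\,z>0$ for $-4<\epsilon\le\mu_\sigma$.

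Consequently $\arg(1+z)+\arg(1-z)<0$ on this interval. For a nearest-neighbor pair $X_2$, some $\epsilon_b>0$ and all large $L$, we conclude that

$$2W_0(\{i\})-W_0(X_2)\ge2\epsilon_b. \tag{16}$$

Next we restore the attraction. Consider four bath Hamiltonians $H_1,\dots,H_4$, each with on-site potentials and with attraction $0$ or $U_c$. Let $E_1,\dots,E_4$ be their ground-state energies, and let $Y=\{i:\theta_i>0\}$. Assume the following:

- Outside $Y$, the on-site terms of $H_3,H_4$ equal those of $H_1,H_2$, respectively.
- At each site of $Y$, either all four potentials agree, or $\theta_i=\pi/2$ and the potentials of $H_3,H_4$ equal those of $H_2,H_1$, respectively.

Glue the ground states of $H_1$ and $H_2$ in both orders, and use the results as trial states for $H_3$ and $H_4$. In each use of (8), mismatched attractions cost at most a further $U_c|Y|$. Therefore

$$E_3+E_4\le E_1+E_2+2\mathcal D+4U_c|Y|. \tag{17}$$

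Take $\theta_i=\max_{j\in X}\varphi(i-j)$, and exchange the potential on $X$ between an interacting and a free bath. Doing so in both directions gives

$$|W(X)-W_0(X)|\le4\delta|X|.$$

Take instead $\theta=\varphi(\,\cdot-i)$, and move the impurity at $i$ from a free bath containing $\{i,j\}$ to a clean free bath. For $|i-j|_\infty\ge R$ this gives

$$W_0(\{i,j\})\ge2W_0(\{i\})-4\delta.$$

Choose $\delta\le\epsilon_b/20$. Together with (16), these bounds give

$$E(\{i,j\})\ge E(X_2)+2\epsilon_b-20\delta\ge\mathcal E+\epsilon_b\qquad(|i-j|_\infty\ge R),$$

because fixing the impurities on $X_2$ shows that $\mathcal E\le E(X_2)$.

Finally, expand the ground state in impurity configurations, with bath components $\Psi_X$. For $r_{12}\ge R$, the Schrödinger equation implies

$$\epsilon_b\|\Psi_X\|\le t_d\sum_{X'}\|\Psi_{X'}\|.$$

The sum runs over at most eight configurations reached by one hop, and a hop changes $r_{12}$ by at most one. Squaring and summing gives, for $r\ge R$,

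$${\rm Prob}(r_{12}\ge r)\le(8t_d/\epsilon_b)^2\,{\rm Prob}(r_{12}\ge r-1).$$

Iteration proves (15). ∎

The pair size stays bounded as $L\to\infty$. This binding does not need a shortage of saddle points of the order parameter, which is how pairs arise in Ref. [3].

*Impact of the impurities on the bath*—In the localized regime the phase separation is complete. Suppose $t_d<\tau$ and $U_{cd}\ge2V_0$. Applying (6) with repulsion $U_{cd}/2$ gives

$$H\ge E(\emptyset)+P_LN+(\tau-t_d)S+\tfrac12H_{cd}.$$

Comparison with the square trial state yields

$$\langle H_{cd}\rangle\le8\lceil\sqrt N\rceil,\qquad\langle H_c\rangle=-P_L(L^2-N)+O(\sqrt N). \tag{18}$$

Average the ground state over translations, and take any limit point as $L\to\infty$ with $N/L^2\to\nu\in(0,1)$. By (3), neighboring impurity occupations agree with probability one. The limit is therefore a mixture of two translation-invariant states.

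One has weight $\nu$ and an impurity on every site. By (18) it contains no $c$-atoms. The other has weight $1-\nu$ and no impurities. By (18) its energy density is $-P$, so it is a ground state of the clean interacting bath.

This establishes, at weak attraction, the phase separation left open in Ref. [3]. If the clean ground states have LO order, that order survives outside the droplets.

*Proposal for experimental setup*—A two-component $^6$Li bath with $^{40}$K impurities, as suggested in Ref. [3], realizes the model. A species-selective lattice would tune $t_d$ across the threshold. Site-resolved images of the impurities measure $S$ directly, and their quasimomentum distribution measures $\kappa$. To leading order in density and attraction, Eq. (4) reads $t_d^*\simeq\frac\pi2(n_\uparrow^2+n_\downarrow^2)$, where $n_\sigma$ are the bath densities outside the droplets.

The theorems apply at zero temperature, and their constants are far from optimal. In particular, the logarithm in (9) makes $u_0$ extremely small. We have not proved localization at the values $U_c=3.7$ and $4$ used in Ref. [3]. There we have shown only that $t_d\le P/4$ is necessary for close packing at strong repulsion. We also make no claim that a single impurity localizes, or that the phase with $\kappa>0$ conducts.
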